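\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SW}{\mathscr{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\gs}{\mathsf{s}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\gt}{\mathsf{t}}
\newcommand{\gu}{\mathsf{u}}
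\newcommand{\gm}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dynamical Quantization of Reeb Flows to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the formal dynamical quantization of a closed contact manifold is the asymptotic expansion, to all orders in $\hbar$, of a family of flat unitary connections. We construct such connections, for every $\hbar$, whenever the Reeb flow has no contractible pseudo-orbits. This covers geodesic flows in negative curvature and all Anosov Reeb flows in dimension three. It follows that a $C^1$-generic contact form can be quantized to all orders if and only if it has no contractible Reeb orbit. In the opposite direction, we show that trivial holonomy confines the energy $1/\hbar$ to a set of finite measure. This holds for every contact form in every dimension, and is a quantum counterpart of the Weinstein conjecture.
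\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the passage from formal to genuine quantum mechanics on a closed contact manifold. For a generic contact form, we determine whether the full perturbative series of its dynamical quantization comes from a family of actual quantum systems.

\subsection{Formal and Exact Quantum Connections}
Throughout, $Z$ is a closed connected manifold of dimension $2n+1\geq3$ with a contact form $\alpha$. We write $\xi=\ker\alpha$, $\rho$ for the Reeb field and $\phi^t$ for its flow. In the dynamical quantization of \cite{HW,HLW,CHW}, wavefunctions are sections of a Hilbert bundle $\SH\to Z$, whose fibers are the Fock spaces of $\xi$. The Schr\"odinger equation is the condition that a section be parallel for a flat unitary connection. A recursion modeled on Fedosov's \cite{Fed} always produces a \emph{formal quantum connection}
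\begin{equation}\label{eq:D}
D=\frac{\alpha}{i\hbar}+\frac{\hat\kappa}{i\sqrt\hbar}+\nabla^F+\sum_{k\geq0}\hbar^{k/2}\omega_k\,,\qquad D^2=0\,,
\end{equation}
whose ingredients are recalled in Section~\ref{sec:formal}. A formal series has no parallel transport, and so it predicts no probabilities. Casals, Herczeg and Waldron \cite{CHW} raised the problem of going beyond formality and treated the round three-sphere. Chatterjee, G\"ormez and Waldron \cite{CGW} treated the round seven-sphere. Both examples are homogeneous and have periodic Reeb flow.

We consider the problem in the form that retains every term of \eqref{eq:D}. By a \emph{quantum connection} we mean a flat unitary connection on $\SH$ with bounded connection form. A section is \emph{finite} if it has bounded particle number. We write $D^{(K)}$ for the truncation of \eqref{eq:D} after the term $k=K$.

\begin{definition}\label{def:realize}
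Let $\Lambda\subset(0,1]$ accumulate at $0$. A family $(\nabla^\hbar)_{\hbar\in\Lambda}$ of quantum connections \emph{realizes} $D$ if
\[
\sup_Z\big\|\nabla^\hbar\psi-D^{(K)}\psi\big\|=O(\hbar^{(K+1)/2})
\]
for every finite section $\psi$ and every $K$. The form $\alpha$ is \emph{quantizable} if some formal quantum connection for $\alpha$ is realized with $\Lambda=(0,1]$.\hfill$\blacksquare$
\end{definition}

\subsection{Summary of Results}
The Bohr--Sommerfeld rule shows that a contractible closed Reeb orbit prevents $\alpha$ from being quantizable, see Proposition~\ref{prop:orbit}. The main task is to find a converse. Fix a Riemannian metric on $Z$.

\begin{definition}\label{def:stable}
An \emph{$\varepsilon$-orbit} is a smooth curve $\gamma$ with $|\dot\gamma-\rho|\leq\varepsilon$. The form $\alpha$ is \emph{stably hypertight} if, for some $\varepsilon>0$, no closed $\varepsilon$-orbit is contractible.\hfill$\blacksquare$
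\end{definition}

Geodesic flows of negatively curved manifolds, three-dimensional Anosov Reeb flows, and Reeb flows transverse to taut foliations all have this property, see Section~\ref{sec:generic}. Our first result quantizes them.

\begin{theorem}\label{thm:exist}
Let $\alpha$ be stably hypertight. Then every formal quantum connection for $\alpha$ is realized by a family $(\nabla^\hbar)_{\hbar\in(0,1]}$. The holonomy of each $\nabla^\hbar$ is a multiple of the regular representation of $\pi_1(Z)$. Moreover, $i\hbar\nabla^\hbar_u\Psi\to\alpha(u)\Psi$ for every smooth section $\Psi$ of $\SH$ and every vector field $u$.
\end{theorem}

The last assertion says that $\nabla^\hbar$ is a dynamical quantization in the sense of \cite[Definition 1.1]{CHW}. The hypothesis of Theorem~\ref{thm:exist} is the weakest possible among open conditions, and this settles the problem generically.

\begin{theorem}\label{thm:generic}
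Give the space of contact forms for a co-oriented contact structure $\xi$ the $C^1$-topology.
\begin{enumerate}[(i)]
\item The set of quantizable forms and the set of forms without contractible closed Reeb orbits have the same interior. It consists of the stably hypertight forms.
\item On an open and dense set, a form is quantizable if and only if it has no contractible closed Reeb orbit.
\end{enumerate}
\end{theorem}

A principal motivation in \cite{CHW} is to find properties of the quantum system that hold for \emph{every} contact form, in the way that the Weinstein conjecture predicts a closed orbit for every Reeb flow. That conjecture is known in dimension three \cite{Taubes} and open in general. If true, it would rule out realizations with trivial holonomy on all of $(0,1]$. We prove a stronger form of this consequence without any assumption on the dynamics.

\begin{theorem}\label{thm:energy}
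Let $\alpha$ be any contact form on $Z$, and suppose that $D$ is realized by connections $(\nabla^\hbar)_{\hbar\in\Lambda}$ with trivial holonomy. Then the set $\{1/\hbar:\hbar\in\Lambda\}\cap[E,E+1]$ has outer measure $O(E^{-\infty})$ as $E\to\infty$. In particular, if $\pi_1(Z)$ is finite, then no contact form on $Z$ is quantizable.
\end{theorem}

Trivial holonomy is the condition under which transition probabilities do not depend on the path \cite{CGW}. Theorem~\ref{thm:energy} says that it always forces the energy to be quantized.

The difficulty in Theorem~\ref{thm:exist} is one of time scales. Cutting off the Reeb direction at time $T$ produces an error of size $1/T$, so all-order accuracy requires times longer than every power of $1/\hbar$. In a chaotic system, a wave packet follows its classical orbit only for times of order $\log(1/\hbar)$. We avoid following wave packets altogether. We attach a Hilbert space to each of a collection of small transverse discs in the universal cover, and couple these spaces by beam splitters into a quantum return map. The absence of closed pseudo-orbits makes this map exactly triangular for a partial order on the discs. All of its powers are then controlled at once.

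\begin{remark}
We do not decide whether a form that has no contractible orbit, but is not stably hypertight, is quantizable. Our realizations are asymptotic: we claim neither convergence of \eqref{eq:D} nor continuity in $\hbar$.\hfill$\blacksquare$
\end{remark}

\subsection{Related Work}
The formal theory is due to \cite{HW,HLW,CHW} and to Elfimov and Sharapov \cite{ES}. Our Lemma~\ref{lem:darboux} is the quantum Darboux theorem of \cite{HLW}, stated on a whole flow box. For symplectic manifolds, operator realizations of formal quantizations were built by gluing Darboux charts by Fedosov \cite{Fed}, and by Natsume, Nest and Peter \cite{NNP}, who use the universal cover. In that setting there is no Reeb direction. The Toeplitz calculus of Boutet de Monvel and Guillemin \cite{BG} quantizes Reeb flows by operators with discrete spectrum, and this is the intuition behind Theorem~\ref{thm:energy}. Faure and Tsujii \cite{FT} relate the transfer operator of a contact Anosov flow to a quantum evolution.

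Several ideas in our proofs come from elsewhere. Quantum return maps go back to Bogomolny \cite{Bog}, with a rigorous version for open systems in \cite{NSZ}. Our return map is an operator-valued Geronimus--Gragg--Teplyaev matrix \cite[Section 4.1]{Simon}, and we use it through its wandering subspaces \cite{SNF}. The partial order is that of Conley's theory of chain recurrence \cite{Conley}. The sum over powers of the return map is a form of the group averaging used for constrained systems \cite{Marolf}. Section~\ref{sec:local} is a version of the usual calculus of semiclassical Fourier integral operators, and the trace used in Section~\ref{sec:energy} is Fedosov's.

\medskip
\noindent{\bf Structure}: Section~\ref{sec:formal} sets up the formal theory, and Section~\ref{sec:local} turns formal parallel sections into operators. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:global} and Theorem~\ref{thm:energy} in Section~\ref{sec:energy}. Section~\ref{sec:generic} contains the proof of Theorem~\ref{thm:generic} and the examples.

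\section{Formal Dynamical Quantization}\label{sec:formal}

\subsection{The Hilbert Bundle}
Let $\cH=L^2(\R^n)$, with Schwartz space $\cS$. Inner products are antilinear in the first slot. Choose a complex structure on $\xi$ compatible with $d\alpha$, and a unitary connection. The Fock representation of $U(n)$ on $\cH$ gives associated bundles $\SH\supset\mathscr S\supset\SF_N$, with fibers $\cH$, $\cS$ and the states with at most $N$ particles. It also gives a connection $\nabla^F$ on them. A \emph{finite section} is a smooth section of some $\SF_N$, and $\SF=\bigcup_N\SF_N$.

The Heisenberg map sends $u\in\xi$ to a symmetric operator $s(u)$, with
\[
[s(u),s(v)]=-i\,d\alpha(u,v)\,.
\]
The 1-form $\hat\kappa$ equals $s$ on $\xi$ and vanishes on $\rho$. Let $\SW$ be the bundle of Weyl algebras generated by the $s(u)$. Its sections are understood to have bounded degree.

There is a global orthonormal frame $\e_1,\e_2,\dots$ of finite sections such that every finite section is a finite combination of the $\e_j$. Indeed, suppose that some orthonormal sections have been chosen in $\SF_N$. Their complement in $\SF_N$ becomes trivial after adding a vector bundle, and that bundle embeds isometrically in $\SF_{N'}\ominus\SF_N$ for large $N'$. So the family extends to one whose span contains $\SF_N$, and we iterate.

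We use this frame to identify $\SH$ with $Z\times\ell^2$. A \emph{quantum connection} is then $\nabla=d+\hat A$, where $\hat A$ is a norm-smooth 1-form with values in the bounded skew-adjoint operators and $d\hat A+\hat A\wedge\hat A=0$.

\subsection{Formal Quantum Connections}
A \emph{formal quantum connection} is a flat series \eqref{eq:D} in which the $\omega_k$ are skew-adjoint $\SW$-valued 1-forms. Let $\delta$ be the graded commutator with $\hat\kappa/i$. On Weyl symbols, $-\delta$ is the fiberwise de Rham differential of polynomial forms on $\xi$. By the Poincar\'e lemma, the cohomology of $\delta$ on $\Omega^\bullet(Z,\SW)$ consists of the scalar functions in degree $0$ and the scalar multiples of $\alpha$ in degree $1$. Primitives of skew-adjoint forms can be taken skew-adjoint.

Formal quantum connections therefore exist. The sum of the first three terms of \eqref{eq:D} has curvature $O(\hbar^{-1/2})$. If the curvature of a partial sum begins with $\hbar^{k/2}F_k$, then $\delta F_k=0$ by the Bianchi identity. We cancel this term by solving $\delta\omega_{k+1}=-F_k$. From now on $D$ is an arbitrary formal quantum connection.

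\subsection{Darboux Charts}
Let $\omega_{\rm st}$ be the standard symplectic form on $\R^{2n}$ and $\lambda_{\rm st}=\frac12\omega_{\rm st}(x,dx)$. A \emph{chart} is an open ball $\Sigma\subset\R^{2n}$, together with an embedding into $Z$, or into a cover of $Z$, that pulls $\alpha$ back to $\lambda_{\rm st}$. By Darboux's theorem there is a chart through every point. The Reeb flow extends the embedding to a local diffeomorphism from $\Omega=\Sigma\times\R$. We pull all structures back to $\Omega$, where $\alpha=dt+\lambda_{\rm st}$.

Let $s_0$ be the Heisenberg map of $(\R^{2n},\omega_{\rm st})$ on $\cH$, and define the vector of operators $\hat y$ by $s_0(v)=\omega_{\rm st}(\hat y,v)$. The unitary operators
\[
W(x,t)=e^{t/i\hbar}\exp\big(s_0(x)/i\sqrt\hbar\,\big)
\quad\text{satisfy}\quad
W^{-1}dW=\Theta:=\frac{\alpha}{i\hbar}+\frac{s_0(dx)}{i\sqrt\hbar}\,.
\]
We abbreviate $W(x,0)$ to $W(x)$. Since $\Omega$ is contractible, the symplectic frame $dx$ of $\xi$ lifts to the group $\operatorname{Mp}^c$. This gives unitary maps $\mu(z):\SH_z\to\cH$, smooth on Schwartz sections, with $\mu\hat\kappa\mu^{-1}=s_0(dx)$.

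\begin{lemma}\label{lem:darboux}
On $\Omega$ there is a formally unitary series $R=\big(\sum_{k\geq0}\hbar^{k/2}G_k\big)\mu$, with each $G_k$ polynomial in $\hat y$ and $G_0$ scalar, such that $RDR^{-1}=d+\Theta$.
\end{lemma}

\begin{proof}
We have $\mu D\mu^{-1}=d+\Theta+\sum_{k\geq0}\hbar^{k/2}\beta_k$, with $\beta_k$ skew-adjoint and polynomial in $\hat y$. Suppose that $\beta_k$ is the first non-zero term. Flatness gives $\delta\beta_k=0$, so $\beta_k(\partial_t)=if$ for a real function $f$. Conjugating by $\exp(i\hbar^{k/2}g)$, where $\partial_tg=f$, we arrange that $\beta_k(\partial_t)=0$. Then $\beta_k=\delta b$ with $b$ skew-adjoint, and conjugating by $\exp(\hbar^{(k+1)/2}b)$ removes $\beta_k$. The product of these transformations converges formally.
\end{proof}

A formal series $\sigma=\sum_{k\geq0}\hbar^{k/2}\sigma_k$ of sections of $\SW$ is \emph{parallel} if $[D,\sigma]=0$. On $\Omega$, the parallel series are exactly
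\begin{equation}\label{eq:parallel}
\sigma=R^{-1}\,u(x+\sqrt\hbar\,\hat y)\,R\,,\qquad u\in C^\infty(\Sigma)[[\sqrt\hbar]]\,,
\end{equation}
where $u(x+\sqrt\hbar\,\hat y)$ is the Weyl-ordered Taylor series of $u$ at $x$. These series are parallel because $[\Theta,\sqrt\hbar\,\hat y]=-dx$. Conversely, the first non-zero coefficient of a parallel series is $\delta$-closed, hence scalar. The next equation shows that it does not depend on $t$, so we can subtract a series \eqref{eq:parallel} and continue. Note that $\sigma_0$ is the scalar function $u_0$, and that $\sigma$ is self-adjoint if $u$ is real.

\subsection{Closed Orbits}
The following is the Bohr--Sommerfeld rule in this setting.

\begin{proposition}\label{prop:orbit}
If $\alpha$ has a contractible closed Reeb orbit, then it is not quantizable.
\end{proposition}

\begin{proof}
Let $T$ be the period, and let $\nabla^\hbar$ realize $D$ on $(0,1]$. Write $D_\rho=\frac1{i\hbar}+D^0_\rho+O(\sqrt\hbar)$. Apply Lemma~\ref{lem:darboux} to a chart meeting the orbit, and fix a unit vector $\varphi\in\cS$. Then $\psi(t)=(G_0\mu)^{-1}\varphi$ is a unit Schwartz section along the orbit with $D^0_\rho\psi=0$. Its projections $\psi_N$ to $\SF_N$ satisfy $\psi_N\to\psi$ and $D^0_\rho\psi_N\to0$, uniformly on $[0,T]$. For each $N$,
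\[
\big\|\nabla^\hbar_\rho(e^{it/\hbar}\psi_N)\big\|\leq\|D^0_\rho\psi_N\|+O(\sqrt\hbar)\,.
\]
Parallel transport is unitary, and it is the identity around the orbit. Integrating, and letting first $\hbar\to0$ and then $N\to\infty$, we obtain $e^{iT/\hbar}\psi(T)\to\psi(0)$. This is impossible, since $e^{iT/\hbar}$ has no limit.
\end{proof}

\section{Local Quantization}\label{sec:local}

We write $\equiv$ for equality up to an error of norm $O(\hbar^\infty)$, locally uniformly in the base point. Charts are labeled by $a,b,c$. Each comes with $\Sigma_a,\Omega_a,W_a,R_a$ and a copy $H_a$ of $\cH$.

Let $\psi$ be a formal series of Schwartz sections over $\Omega_a$. Define an $H_a$-valued function $V_a\psi$ by applying $W_a$ to a Borel sum of $R_a\psi$. It is well defined up to $\equiv$, as are its derivatives. By Lemma~\ref{lem:darboux},
\begin{equation}\label{eq:Va}
d(V_a\psi)\equiv V_aD\psi\,,\qquad \langle V_a\psi,V_a\psi'\rangle\equiv\langle\psi,\psi'\rangle\,,
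\end{equation}
where formal series on the right stand for their Borel sums.

A \emph{transition} from $a$ to $b$ is a diffeomorphism $x\mapsto\phi^{\tau(x)}(x)$, with $\tau$ smooth, from an open set $O\subset\Sigma_a$ onto an open subset of $\Sigma_b$. It identifies $O\times\R$ with an open subset of $\Omega_b$. A \emph{symbol} for this transition is a parallel series on $O\times\R$ that vanishes outside $C\times\R$ for some compact $C\subset O$. We extend symbols by zero to $\Omega_a$ and to $\Omega_b$.

\begin{proposition}\label{prop:op}
To each symbol $\sigma$ one can assign operators $\Op_{ba}(\sigma):H_a\to H_b$, of norm $O(\hbar^{-n})$ and linear in $\sigma$ up to $\equiv$, such that
\begin{enumerate}[(i)]
\item $\Op_{ba}(\sigma)V_a\psi\equiv V_b\,\sigma\psi$ on $\Omega_a$;
\item $\Op_{cb}(\sigma')\Op_{ba}(\sigma)\equiv\Op_{ca}(\sigma'\sigma)$ for the composite transition, also in trace norm;
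\item $\Op_{ba}(\sigma)^*\equiv\Op_{ab}(\sigma^*)$ for the inverse transition.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a unit vector $\varphi\in\cS$. Given $x_0\in\R^{2n}$, put $y=(x-x_0)/\sqrt\hbar$ and $T_x=W_a(x_0)^{-1}W_a(x)$. Up to a phase, $T_x$ is the Weyl translation by $y$. We use three standard facts \cite[Chapter 1]{Folland}. The Schwartz seminorms of $T_x\varphi$ grow polynomially in $y$. The products $\langle T_x\psi,\psi'\rangle$ are $O(\langle y\rangle^{-\infty})$, uniformly for $\psi,\psi'$ in bounded subsets of $\cS$. Finally,
\begin{equation}\label{eq:resolution}
\psi=(2\pi)^{-n}\int T_x\varphi\;\langle T_x\varphi,\psi\rangle\,dy\,,
\end{equation}
weakly for $\psi\in\cH$, and in $\cS$ for $\psi\in\cS$.

For $x\in O$, let $F(x)=W_bR_b\,\sigma R_a^{-1}$, evaluated at the point $(x,0)\in\Omega_a$. Extend $F$ by zero to $\R^{2n}$. Using a Borel sum for $F(x)\varphi$, set
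\begin{equation}\label{eq:op}
A=\Op_{ba}(\sigma)=(2\pi\hbar)^{-n}\int F(x)\varphi\;\langle W_a(x)\varphi,\,\cdot\,\rangle\,dx\,.
\end{equation}

(i) The series $R_b\sigma R_a^{-1}$ intertwines $d+\Theta_a$ with $d+\Theta_b$. Given $K$, truncating this series far enough gives $F_K$ such that $\|(dF_K-F_K\Theta_a)\psi\|$ is at most $\hbar^K$ times a fixed Schwartz seminorm of $\psi$. Differentiate $F_K(x')W_a(x')^{-1}W_a(x)\varphi$ as $x'$ runs along the segment from $x_0$ to $x$. This gives
\begin{equation}\label{eq:transport}
F_K(x)\varphi=F_K(x_0)T_x\varphi+O(\hbar^K\langle y\rangle^m)
\end{equation}
for some $m=m(K)$. We may also assume that replacing $F$ by $F_K$ changes $A$ by $O(\hbar^K)$. Insert \eqref{eq:transport} in \eqref{eq:op} and use \eqref{eq:resolution}. For $\psi\in\cS$ we obtain
\[
AW_a(x_0)\psi=F_K(x_0)\psi+O(\hbar^K)\,,
\]
uniformly in $x_0$ and on bounded subsets of $\cS$. This proves (i) at $t=0$. Both $W_a$ and $W_bR_b\sigma R_a^{-1}$ depend on $t$ only through the factor $e^{t/i\hbar}$, so (i) holds for all $t$.

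(ii) Apply (i) for $\sigma'$ to the vectors $F(x)\varphi$ in \eqref{eq:op}. The error is an integral, over a compact set, of rank one operators of norm $O(\hbar^\infty)$.

(iii) Let $C'\subset O$ be a compact neighborhood of $C$. Take $x_0\in C'$ and $w=V_b(x_0)\psi'$, and consider
\[
\langle F_K(x)\varphi,w\rangle-\langle T_x\varphi,F_K(x_0)^*w\rangle\,.
\]
This is $O(\hbar^K\langle y\rangle^m)$ by \eqref{eq:transport}. It is also $O(\langle y\rangle^{-\infty})$, because the transition is bi-Lipschitz on $C'$ and $F_K(x_0)^*w$ is bounded in $\cS$. Hence it is $O(\hbar^{K/2}\langle y\rangle^{-2n-1})$. The adjoint of \eqref{eq:op}, together with \eqref{eq:resolution}, now gives $A^*w=W_a(x_0)F_K(x_0)^*w+O(\hbar^{K/2})$. Since $R_a$ and $R_b$ are formally unitary, this says that $A^*V_b\psi'\equiv V_a\sigma^*\psi'$ on $C'$. As in (i), the same holds on $C'\times\R$.

If $x'\in\R^{2n}$ is not in the image of $C'$ under the transition, then $A^*W_b(x')\varphi=O(\hbar^N\langle x'\rangle^{-N})$ for every $N$. Composing $A^*$ with the resolution of the identity \eqref{eq:resolution} in $H_b$, we obtain formula \eqref{eq:op} for $\Op_{ab}(\sigma^*)$, up to $\equiv$.
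\end{proof}

Let $\nu=(d\alpha)^n/n!$. If $\sigma$ is given by \eqref{eq:parallel} with $u$ of compact support, set $\Tr_a\sigma=\int_{\Sigma_a}u\,\nu$.

\begin{corollary}\label{cor:trace}
If $\sigma$ is a symbol for a transition from $a$ to $b$, then $\Tr_a\sigma=\Tr_b\sigma$.
\end{corollary}

\begin{proof}
By \eqref{eq:op}, $(2\pi\hbar)^n\tr\Op_{aa}(\sigma)$ has the expansion $\int\langle\varphi,u(x+\sqrt\hbar\,\hat y)\varphi\rangle\,dx$. This equals $\Tr_a\sigma$, since derivatives of $u$ integrate to zero. Choose a symbol $\sigma'$ equal to $1$ near the support of $\sigma$. The operators $\Op_{ab}(\sigma')\Op_{ba}(\sigma)$ and $\Op_{ba}(\sigma)\Op_{ab}(\sigma')$ have the same trace, and Proposition~\ref{prop:op}(ii) gives the claim.
\end{proof}

\section{Dynamical Quantization of Stably Hypertight Forms}\label{sec:global}

In this section $\alpha$ is stably hypertight, $\wt Z$ is the universal cover and $\Gamma=\pi_1(Z)$.

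\subsection{A Causal System of Discs}
For discs $\Sigma_a,\Sigma_b\subset\wt Z$, write $a\to b$ if some orbit meets $\Sigma_a$ and, at a strictly later time, meets $\Sigma_b$.

\begin{lemma}\label{lem:discs}
There are finitely many charts in $Z$, whose closures are pairwise disjoint discs transverse to $\rho$, and real functions $\chi_a\in C_c^\infty(\Sigma_a)$, with the following properties.
\begin{enumerate}[(i)]
\item Every orbit segment of length $1$ meets some $\Sigma_a$ at a point near which $\chi_a=1$.
\item Among the lifts of these charts to $\wt Z$ there is no cycle $a\to\cdots\to a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find finitely many disjoint closed balls $\Delta_i$, each lying in a chart, such that every orbit segment of length $1/2$ meets the interior of one of them. This is standard \cite{BW}. One covers $Z$ by short Darboux boxes and treats them one at a time. An orbit segment meets the discs already placed in finitely many points. So the central slice of the next box can be covered by small balls that are then moved along the flow to distinct free levels. By compactness, every such segment meets a fixed compact subset $\Delta_i'$ of the interior of some $\Delta_i$. Let $\tau_0>0$ be a lower bound for the time between two visits to $\bigcup\Delta_i$.

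For small $\eta$, cover each $\Delta_i'$ by balls of radius $\eta$ centered on a lattice of mesh $\eta/2n$. The concentric closed balls of radius $2\eta$ can be given colors $1,\dots,q$, with $q$ depending only on $n$, so that balls of the same color are disjoint. Our charts are the balls of radius $2\eta$, where those of color $j$ are moved by the flow for time $j\eta$. Take $\chi_a=1$ near the ball of radius $\eta$. For small $\eta$ the closures are disjoint and (i) holds.

A passage $a\to b$ either lasts at least $\tau_0/2$, or lasts at most $q\eta$ and raises the color. A cycle therefore contains a long passage at least once in every $q$ steps. It gives a closed chain in $\wt Z$ of orbit segments of duration at least $\tau_0/2$, separated by gaps of size $O(\eta)$. Each gap can be absorbed in the last $\tau_0/2$ units of time of the preceding segment, changing the velocity by $O(\eta)$. The constants do not depend on the cycle. For small $\eta$ this contradicts Definition~\ref{def:stable}.
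\end{proof}

From now on $a,b$ label the lifted charts, and all choices are made $\Gamma$-equivariantly. The relation $\to$ generates a strict partial order $\prec$. In particular, an orbit meets each $\Sigma_a$ at most once. So $\Omega_a$ is an open subset of $\wt Z$, and there is a canonical transition from $a$ to $b$, defined on $\Sigma_a\cap\Omega_b$. Let
\[
\cK=\bigoplus_aH_a\,,\qquad \cE=\wt Z\times_\Gamma\cK\,.
\]
The group $\Gamma$ permutes the summands freely. Thus $\cE$ is a flat Hilbert bundle whose holonomy is a multiple of the regular representation.

A \emph{matrix symbol} is a multiple of the identity plus a $\Gamma$-invariant matrix $(\sigma_{ba})$ of symbols, with finitely many non-zero entries modulo $\Gamma$. Quantizing each entry, and sending the identity to the identity, gives a $\Gamma$-invariant operator $\Op(\sigma)$ on $\cK$. Each row and column has boundedly many non-zero entries. Hence, by Proposition~\ref{prop:op}, $\Op$ respects products and adjoints up to $\equiv$ in operator norm.

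Fix $z\in\wt Z$, and list the discs met by its orbit in order as $\dots,a_{-1},a_0,a_1,\dots$. A matrix symbol evaluates at $z$ to a matrix $\sigma(z)$ indexed by these discs, with entries in $\SW_z[[\sqrt\hbar]]$. For a finite column $\psi=(\psi_j)$ of formal Schwartz vectors at $z$, put $\mathbf V(z)\psi=\sum_jV_{a_j}(z)\psi_j\in\cK$. Then
\begin{equation}\label{eq:matrix}
\Op(\sigma)\,\mathbf V(z)\psi\equiv\mathbf V(z)\,\sigma(z)\psi\,.
\end{equation}

\subsection{The Quantum Return Map}
Let $\gt_a$ be the self-adjoint parallel series \eqref{eq:parallel} on $\Omega_a$ with $u=\chi_a$. The leading term of $1+\gt_a^2$ is an invertible scalar, so we can define
\[
\gs_a=2\gt_a(1+\gt_a^2)^{-1},\qquad \gc_a=(1-\gt_a^2)(1+\gt_a^2)^{-1}.
\]
These series are parallel and self-adjoint. For fixed $a$ they commute, and
\begin{equation}\label{eq:trig}
\gs_a^2+\gc_a^2=1\,,\qquad(1+\gc_a)\gt_a=\gs_a\,,\qquad\gs_a\gt_a=1-\gc_a\,.
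\end{equation}
Off the support of $\chi_a$ we have $(\gs_a,\gc_a)=(0,1)$. Where $\chi_a$ is locally equal to $1$ we have $(\gs_a,\gc_a)=(1,0)$.

Physically, a beam travels along each orbit. At the disc $a$, a beam splitter exchanges a fraction $\gs_a$ of the beam with the contents of $H_a$. Along the orbit of $z$, write $\gs_j=\gs_{a_j}(z)$, and similarly $\gc_j$ and $\gt_j$. Let $\one_j$ be the $j$-th unit column. A beam injected just before $a_j$ is deposited as the column
\[
\gu_j=\sum_{k\geq j}\one_k\,\gs_k\gc_{k-1}\cdots\gc_j\,,
\qquad\text{so that}\qquad
\gu_j=\one_j\gs_j+\gu_{j+1}\gc_j\,.
\]
The sum is finite by Lemma~\ref{lem:discs}(i). Define a matrix $\gm$ by
\[
\gm\,\one_j=-\one_j\gc_j+\gu_{j+1}\gs_j\,.
\]

This is a matrix symbol. The diagonal entries of $\gm+1$ are the symbols $1-\gc_a$. An off-diagonal entry $\gm_{ba}$ vanishes unless the orbit runs from $\supp\chi_a$ to $\supp\chi_b$ in time at most $1$. This is a compact condition, and it holds for finitely many pairs modulo $\Gamma$. Under a small change of $z$, the discs between $a$ and $b$ keep their order, since their closures are disjoint. Discs enter or leave the list only where $\gc=1$. So $\gm_{ba}$ is locally a product of parallel series. For the same reason, the entries of $\gu_j$ are smooth and parallel on $\Omega_{a_j}$.

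\begin{lemma}\label{lem:algebra}
Along every orbit:
\begin{enumerate}[(i)]
\item $\gu_j^*\gu_j=1$;
\item $\gu_j^*\,\gm\one_k=0$ for $k\geq j$;
\item $\gm^*\gm=1$;
\item $\gu_j-\gu_{j+1}=(1-\gm)\one_j\gt_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\gu_j^*\gu_j=\gs_j^2+\gc_j\gu_{j+1}^*\gu_{j+1}\gc_j$. This gives (i) by downward induction from an index at which $\gc=0$. Next, $\gu_j^*\gm\one_j=-\gs_j\gc_j+\gc_j\gs_j=0$. For $k>j$ we have $\gu_j^*\gm\one_k=\gc_j\gu_{j+1}^*\gm\one_k$, and (ii) follows by induction on $k-j$. For (iii), $(\gm\one_j)^*\gm\one_j=\gc_j^2+\gs_j^2=1$, while for $k>j$ we have $(\gm\one_j)^*\gm\one_k=\gs_j\gu_{j+1}^*\gm\one_k=0$. Finally, \eqref{eq:trig} gives $(1-\gm)\one_j\gt_j=\one_j\gs_j-\gu_{j+1}(1-\gc_j)$, which is (iv).
\end{proof}

By (iii), $\Op(\gm)^*\Op(\gm)\equiv1$. Let $M$ be $\Op(\gm)$ divided by $\max(1,\|\Op(\gm)\|)$. This is the \emph{quantum return map}. It is a $\Gamma$-invariant contraction with $M\equiv\Op(\gm)$ and $M^*M\equiv1$. Its essential property holds with no error term:
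\begin{equation}\label{eq:causal}
M(H_a)\subset\bigoplus_{b\succeq a}H_b\,.
\end{equation}

\subsection{Averaging over Long Times}
We now average over about $\hbar^{-K}$ steps of the return map.

\begin{proposition}\label{prop:average}
For every $K\geq1$ there is a family of smooth bundle maps $V=V^\hbar:\SF\to\cE$ such that, for all finite sections $\psi,\psi'$ and uniformly on $Z$,
\[
\langle V\psi,V\psi'\rangle=\langle\psi,\psi'\rangle+O(\hbar^{K/2})\,,\qquad
\nabla^\cE(V\psi)=VD^{(K)}\psi+O(\hbar^{K/2})\,.
\]
\end{proposition}

\begin{proof}
For $z\in\Omega_a$, where $a=a_j$ in the list of $z$, put $Y_a(z)\psi=\mathbf V(z)\,\gu_j\psi$. We fix equivariant Borel sums for the $Y_a\e_i$ and extend linearly over functions. By \eqref{eq:Va} and Lemma~\ref{lem:algebra}(i),
\begin{equation}\label{eq:Ya}
d(Y_a\psi)\equiv Y_aD\psi\,,\qquad\langle Y_a\psi,Y_a\psi'\rangle\equiv\langle\psi,\psi'\rangle\,.
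\end{equation}
These estimates and those below are locally uniform in $z$. Indeed, each non-zero term involves a disc $b$ that the orbit of $z$ meets in $\supp\chi_b$ within a bounded time, so $z$ stays in a compact subset of $\Omega_b$.

Put $r=1-\hbar^K$ and
\[
Q=(1-rM)^{-1}=\sum_{k\geq0}r^kM^k\,,\qquad J=\sqrt{1-r^2}\;Q\,.
\]
Then $\|Q\|\leq\hbar^{-K}$ and $\|J\|=O(\hbar^{-K/2})$, so both operators preserve the relation $\equiv$.

\smallskip
\noindent{\bf First Step.} The maps $JY_a$ agree on overlaps. From $r(1-M)=(1-rM)-(1-r)$ we get $\|Q(1-M)\|\leq2/r$, and so $\|J(1-M)\|=O(\hbar^{K/2})$. Let $z\in\Omega_a\cap\Omega_b$, and sum Lemma~\ref{lem:algebra}(iv) over the discs from $a$ to $b$. With \eqref{eq:matrix}, this gives $Y_a\psi-Y_b\psi\equiv(1-M)w$ with $w$ bounded. Therefore
\begin{equation}\label{eq:agree}
JY_a\psi=JY_b\psi+O(\hbar^{K/2})\,.
\end{equation}

\noindent{\bf Second Step.} Each $JY_a$ is isometric up to $\equiv$. Since $M^*M\equiv1$ and $Q=1+rMQ$,
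\[
J^*J\equiv Q^*(1-r^2M^*M)Q=Q+Q^*-1=1+rMQ+rQ^*M^*.
\]
Let $v=Y_a(z)\psi$ and $v'=Y_a(z)\psi'$, with $a=a_j$. By \eqref{eq:causal}, $Qv$ lies in $\bigoplus_{b\succeq a}H_b$. On the other hand, $M^*v'\equiv\mathbf V(z)\gm^*\gu_j\psi'$. By Lemma~\ref{lem:algebra}(ii), this vector has components only at discs $a_k$ with $k<j$, and these satisfy $a_k\prec a$. Because $\prec$ has no cycles, the two sets of discs are disjoint. Thus $\langle v',MQv\rangle\equiv0$, and the same holds with $v$ and $v'$ exchanged. Using \eqref{eq:Ya}, we conclude that
\begin{equation}\label{eq:isometric}
\langle JY_a\psi,JY_a\psi'\rangle\equiv\langle\psi,\psi'\rangle\,.
\end{equation}

\noindent{\bf Third Step.} Choose an equivariant partition of unity $\eta_a\in C_c^\infty(\Omega_a)$ on $\wt Z$, and set $V=\sum_a\eta_aJY_a$. This map is equivariant, so it descends to $Z$. The first estimate of the proposition follows from \eqref{eq:agree} and \eqref{eq:isometric}. For the second, we have
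\[
d(V\psi)=\sum_ad\eta_a\,JY_a\psi+\sum_a\eta_a\,J\,d(Y_a\psi)\,.
\]
The first sum is $O(\hbar^{K/2})$ by \eqref{eq:agree}, since $\sum d\eta_a=0$. The second is $VD^{(2K)}\psi+O(\hbar^{K/2})$ by \eqref{eq:Ya}. As $V$ is bounded on each finite section, we may replace $D^{(2K)}$ by $D^{(K)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
It remains to extend $V$ to a unitary isomorphism and pull back the flat connection. By Kuiper's theorem \cite{Kuiper}, the Hilbert bundle $\cE$ is trivial in the norm topology. Smoothing a trivialization and taking its unitary part, we identify $\cE$ with $Z\times\ell^2$. The connection form of $\nabla^\cE$ is then bounded and independent of $\hbar$.

Fix $m$, and choose $N\geq m$ so that $D^{(m)}\e_j$ involves only $\e_1,\dots,\e_N$ for $j\leq m$. Take $V$ from Proposition~\ref{prop:average} with $K=m+3$, and let $V_N$ be its restriction to the span of $\e_1,\dots,\e_N$. The Gram matrix $V_N^*V_N$ is $1+O(\hbar^{K/2})$. Its differential is $O(\hbar^{K/2-1})$, because $D^{(K)}$ preserves the inner product and has coefficients $O(1/\hbar)$. So for small $\hbar$ the map $\hat V=V_N(V_N^*V_N)^{-1/2}$ is an isometry, and
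\begin{equation}\label{eq:hatV}
\nabla^\cE(\hat V\e_j)=\hat VD^{(m)}\e_j+O(\hbar^{(m+1)/2})\,,\qquad j\leq m\,.
\end{equation}
Also, $\nabla^\cE\hat V=\frac{\alpha}{i\hbar}\hat V+O(\hbar^{-1/2})$, with a constant depending on $m$.

Choose a constant unitary $L:\ell^2\to\ell^2\oplus\ell^2$ with $L\e_j=(\e_j,0)$ for $j\leq N$. Let $S$ be the unitary involution of $\cE\oplus\cE$ that exchanges $(\e_j,0)$ with $(0,\hat V\e_j)$ for $j\leq N$, and fixes the orthogonal complement of these vectors. Then $U=SL:\SH\to\cE\oplus\cE$ is norm-smooth and unitary, and $U\e_j=(0,\hat V\e_j)$ for $j\leq N$. Let $\nabla^{\hbar,m}$ be the pullback of the flat connection by $U$. It is a quantum connection with the required holonomy, and the norm of its connection form is at most a constant times $1+\|\nabla^\cE\hat V\|$.

Using \eqref{eq:hatV}, choose $\hbar_m$ decreasing to $0$ so that, for $\hbar\leq\hbar_m$ and $j,k\leq m$,
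\[
\|(\nabla^{\hbar,m}-D^{(m)})\e_j\|\leq\hbar^{m/2},\qquad\sqrt\hbar\,\|\omega_k\e_j\|\leq2^{-k},
\]
and so that the connection form has norm at most $C/\hbar$, with $C$ independent of $m$. Put $\nabla^\hbar=\nabla^{\hbar,m}$ for $\hbar_{m+1}<\hbar\leq\hbar_m$, and $\nabla^\hbar=\nabla^{\hbar_1}$ for $\hbar>\hbar_1$. Fix $j$ and $K$. For $m>\max(j,K)$,
\[
\|(\nabla^\hbar-D^{(K)})\e_j\|\leq\hbar^{m/2}+\hbar^{(K+1)/2}\Big(\|\omega_{K+1}\e_j\|+\sum_{k\geq K+2}2^{-k}\Big).
\]
Thus $\nabla^\hbar$ realizes $D$. Finally, $i\hbar\nabla^\hbar_u\Psi\to\alpha(u)\Psi$ for finite $\Psi$. The bound $C/\hbar$ extends this to all smooth sections, by density.\hfill$\square$

\section{Quantization of the Energy}\label{sec:energy}

In this section $\alpha$ is arbitrary. We will show that wavefunctions of different energies are almost orthogonal, and that there is room for only polynomially many of them.

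\subsection{The Probability Current}
A \emph{finite matrix} is an endomorphism of some $\SF_N$, extended by zero. Let $\Pi$ be the projection onto the vacuum $\SF_0$.

\begin{lemma}\label{lem:current}
There is a formal series $\cJ=\Pi\,\nu+\sum_{k\geq1}\hbar^{k/2}\cJ_k$ of $2n$-forms on $Z$, with values in finite matrices, such that $[D,\cJ]=0$.
\end{lemma}

\begin{proof}
We start with two remarks on $\delta$. First, $\delta(\Pi\nu)=0$, since $\hat\kappa\wedge\nu=0$. Second, if $X$ is a traceless finite matrix, then $X\,\alpha\wedge\nu$ is $\delta$-exact. To see this, note that the image of $\delta$ in top degree is spanned by commutators of finite matrices with creation and annihilation operators. A linear functional that kills these commutators is determined by its value on $\Pi$, and so is a multiple of the trace. A $U(n)$-equivariant choice of primitives makes them depend smoothly on the point.

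Given a $2n$-form $\cJ$, a chart $a$ and a parallel series $\sigma$ on $\Omega_a$ with compact support in $\Sigma_a$, put
\[
\ell_a(\sigma)=\int_{\Sigma_a}\tr(\cJ\sigma)-\Tr_a\sigma\,.
\]
We construct $\cJ$ inductively so that $[D,\cJ]$ and all the $\ell_a(\sigma)$ are $O(\hbar^{k/2})$. For $k=0$ we take $\cJ=0$.

Assume this holds for $k$. Let $\hbar^{k/2}X\,\alpha\wedge\nu$ be the leading term of $[D,\cJ]$, and put $g=\tr X$. By \eqref{eq:parallel}, the coefficients of $\sigma$ are differential operators applied to $u$. Integrating by parts, we find a smooth function $f_a$ on $\Sigma_a$ with
\[
\ell_a(\sigma)=\hbar^{k/2}\int_{\Sigma_a}f_a\,\sigma_0\,\nu+O(\hbar^{(k+1)/2})\,.
\]
Now let $\sigma$ be a symbol for a transition from $a$ to $b$, with time function $\tau$. We have $d\tr(\cJ\sigma)=\tr([D,\cJ]\sigma)$. Stokes' theorem and Corollary~\ref{cor:trace} then give
\[
f_b\big(\phi^{\tau(x)}(x)\big)-f_a(x)=\int_0^{\tau(x)}g(\phi^t(x))\,dt\,.
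\]
Hence the $f_a$ are the restrictions of one smooth function $f$ on $Z$, and $\rho f=g$.

Subtract $\hbar^{k/2}f\,\Pi\,\nu$ from $\cJ$. This makes every $\ell_a(\sigma)$ of order $\hbar^{(k+1)/2}$. By the first remark, $[D,\cJ]$ remains $O(\hbar^{k/2})$, and its leading coefficient now has trace $g-\rho f=0$. By the second remark, adding a term of order $\hbar^{(k+1)/2}$ to $\cJ$ cancels this coefficient. This completes the induction. At $k=0$ we have $f=-1$, so $\cJ_0=\Pi\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:energy}}
Let $E_0$ be large and $h=1/E_0$. We consider energies $E=1/\hbar$ in $[E_0,E_0+1]$ with $\hbar\in\Lambda$, and call them \emph{admissible}. Since the holonomy is trivial, each admissible $E$ has a unitary trivialization $V^E:\SH\to Z\times\ell^2$ with $d(V^E\psi)=V^E\nabla^\hbar\psi$. In the frame $\e_j$, write $D^{(K)}=d+A_E$. The matrix $A_E$ is skew-adjoint and has finite columns. By Definition~\ref{def:realize},
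\begin{equation}\label{eq:VE}
d(V^E\e_j)=V^EA_E\e_j+O(h^{K/2})\,.
\end{equation}
Put $\lambda=4n+2$ and $p=2\lambda+1$.

\smallskip
\noindent{\bf First Step.} Divide $Z$ into $O(h^{-\lambda})$ cells, each contained in a coordinate cube of side $h^2$. We claim that, for all $j$ and $l$, the function $V^E\e_j$ is within $O(h^l)$ of a vector-valued polynomial on each cube, with degree bounded in terms of $j$ and $l$.

For $l=0$ take the zero polynomial. Suppose that the claim holds for $l$, and take $K\geq2l$. The entries of $A_E$ and their derivatives are $O(1/h)$. Replacing them by Taylor polynomials in \eqref{eq:VE}, we see that $d(V^E\e_j)$ is within $O(h^{l-1})$ of a polynomial 1-form. Integrating along rays from the center of the cube gains a factor $h^2$, and gives the claim for $l+1$.

\smallskip
\noindent{\bf Second Step.} Fix an integer $q>p$ and take $K=2(p+q)$. Let $\cJ_E$ be the truncation at order $K$ of the current of Lemma~\ref{lem:current}, evaluated at $\hbar=1/E$. Then $[d+A_E,\cJ_E]=O(h^{K/2})$. For admissible $E$ and $E'$, Equation~\eqref{eq:VE} gives
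\[
d\big(V^E\cJ_{E'}(V^{E'})^*\big)=V^E(A_E-A_{E'})\wedge\cJ_{E'}(V^{E'})^*+O(h^{K/2})\,.
\]
The left side has integral zero over $Z$.

Let $I\subset[E_0,E_0+1]$ be an interval of length $h^p$, and let $B$ be the top-degree form $\partial_EA_E\wedge\cJ_E$, evaluated at a point of $I$. It is bounded and takes values in $N\times N$ matrices, where $N$ depends only on $K$. Since $\partial_EA_E=-i\alpha+O(\sqrt h)$, we have $\tr B=-i\alpha\wedge\nu+O(\sqrt h)$. For distinct $E,E'\in I$,
\[
\frac{A_E-A_{E'}}{E-E'}\wedge\cJ_{E'}=B+O(h^p)\,.
\]
Therefore the operators $\cB_{EE'}=\int_ZV^EB\,(V^{E'})^*$ satisfy
\begin{equation}\label{eq:orthogonal}
\|\cB_{EE'}\|=O(h^p)\qquad\text{for admissible }E,E'\in I\text{ with }|E-E'|\geq h^q.
\end{equation}

The diagonal terms are much larger. By the first step with $l=1$, the vectors $V^E(z)\e_j$, for $z\in Z$ and $j\leq N$, lie within $O(h)$ of a subspace of dimension $O(h^{-\lambda})$. The compression of $\cB_{EE}$ to this subspace has trace $\int_Z\tr B+O(h)$, which is bounded away from zero. So there is a unit vector $v_E$ with
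\begin{equation}\label{eq:diagonal}
|\langle v_E,\cB_{EE}v_E\rangle|\geq c\,h^\lambda,\qquad c>0\,.
\end{equation}

\noindent{\bf Third Step.} Let $E_1,\dots,E_L\in I$ be admissible, with mutual distances at least $h^q$. Let $\Psi_i$ be the $\mathbb C^N$-valued function formed by the first $N$ components of $(V^{E_i})^*v_{E_i}$. Then
\[
\langle v_{E_i},\cB_{E_iE_j}v_{E_j}\rangle=\int_Z\langle\Psi_i,B\Psi_j\rangle\,.
\]
By the first step with $l=p$, each $\Psi_i$ is within $O(h^p)$ of a common space of piecewise polynomial functions, of dimension $d_h=O(h^{-\lambda})$. Replace the $\Psi_i$ by these approximations. The resulting $L\times L$ matrix has rank at most $d_h$. By \eqref{eq:orthogonal} and \eqref{eq:diagonal}, its off-diagonal entries are $O(h^p)$ and its diagonal entries have modulus at least $c\,h^\lambda/2$. If $L=d_h+1$, the off-diagonal row sums are $O(h^{p-\lambda})=O(h^{\lambda+1})$. For small $h$ the matrix is then diagonally dominant, hence invertible, which is a contradiction.

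So the admissible energies in $I$ are covered by $d_h$ intervals of length $2h^q$. Summing over $O(h^{-p})$ intervals $I$, the admissible energies in $[E_0,E_0+1]$ have outer measure $O(h^{q-p-\lambda})$. Since $q$ is arbitrary, this proves the first assertion. If $\pi_1(Z)$ is finite, a realization pulls back to a realization with trivial holonomy on the closed manifold $\wt Z$. This proves the second.\hfill$\square$

\section{Generic Contact Forms and Examples}\label{sec:generic}

\subsection{Proof of Theorem \ref{thm:generic}}
A $C^1$-small change of $\alpha$ produces a $C^0$-small change of $\rho$, so stable hypertightness is an open condition. Stably hypertight forms are quantizable by Theorem~\ref{thm:exist}. Quantizable forms have no contractible orbits by Proposition~\ref{prop:orbit}. For (i), it remains to show that a form $\alpha$ that is not stably hypertight is a $C^1$-limit of forms with contractible orbits.

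Let $\gamma$ be a contractible closed $\varepsilon$-orbit, with $\varepsilon$ small. As $\dim Z\geq3$, we may assume that it is embedded, at the cost of doubling $\varepsilon$. The covector field $\beta=\iota_{\dot\gamma}d\alpha/\alpha(\dot\gamma)$ along $\gamma$ vanishes on $\dot\gamma$ and has norm $O(\varepsilon)$. On a normal tube of radius $w$, define $f=\zeta(|v|/w)\,\beta(v)$, where $v$ is the normal vector and $\zeta$ is a fixed cutoff equal to $1$ near $0$. For $w$ small enough, $\|f\|_{C^1}\leq C\varepsilon$ with $C$ independent of $\gamma$. Along $\gamma$ we have $f=0$ and $df=\beta$, and so
\[
\iota_{\dot\gamma}d(e^f\alpha)=-\alpha(\dot\gamma)\,\beta+\iota_{\dot\gamma}d\alpha=0\,.
\]
Thus, after reparametrization, $\gamma$ is a closed Reeb orbit of $e^f\alpha$. This proves (i).

A further $C^\infty$-small rescaling, by a function that equals $1$ to first order along $\gamma$, makes this orbit nondegenerate. Its return map then has a fixed point of non-zero index, which persists under $C^0$-small perturbations of the Reeb field. Hence $\alpha$ lies in the closure of the interior of the set of forms with a contractible orbit. The union of this interior with the set of stably hypertight forms is therefore open and dense, and the equivalence in (ii) holds on it.\hfill$\square$

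\subsection{Chaotic Reeb Flows}
We close with the systems announced in the introduction. By Theorem~\ref{thm:exist}, each of them has every formal quantum connection realized for all $\hbar$.

\begin{example}
Suppose that the Reeb flow is Anosov. For small $\varepsilon$, the shadowing theorem \cite[Chapter 5]{FH} gives a closed orbit close to any closed $\varepsilon$-orbit, and hence freely homotopic to it. So $\alpha$ is stably hypertight as soon as it has no contractible orbit. Together with Proposition~\ref{prop:orbit}, this shows that an Anosov contact form is quantizable if and only if it has no contractible orbit. The condition always holds in dimension three \cite{Ver}. By the Cartan--Hadamard theorem, it also holds for the geodesic flow of every closed manifold of negative curvature.\hfill$\blacksquare$
\end{example}

\begin{example}
Let $\dim Z=3$, and suppose that $\rho$ is transverse to a $C^2$ foliation without Reeb components. For small $\varepsilon$, every closed $\varepsilon$-orbit is transverse to the foliation, and so is non-contractible by Novikov's theorem \cite{Nov}. Thus $\alpha$ is stably hypertight. Zung \cite{Zung} proved that a co-oriented $C^2$ foliation of a closed oriented 3-manifold with no invariant transverse measure is transverse to a Reeb flow. Such a foliation has no compact leaf, and hence no Reeb component. Every 3-manifold carrying one therefore has a quantizable contact form.\hfill$\blacksquare$
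\end{example}

\end{document}
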